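\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Db}{{\rm D}^b}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}

\DeclareMathOperator{\Hom}{\mathrm{Hom}}
\DeclareMathOperator{\RHom}{\mathrm{RHom}}
\DeclareMathOperator{\End}{\mathrm{End}}
\DeclareMathOperator{\Ext}{\mathrm{Ext}}
\DeclareMathOperator{\gr}{\mathrm{gr}}
\DeclareMathOperator{\qgr}{\mathrm{qgr}}

\title[Coherent regular algebras of dimension three]{On the derived categories of coherent regular algebras of dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Bondal--Orlov reconstruction theorem for the noncommutative surfaces defined by coherent, not necessarily noetherian, Artin--Schelter regular algebras of dimension three generated in degree one. We also show that every derived equivalence preserves the category of coherent sheaves up to a shift if the algebra has at least three generators and relations of even degree.
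\end{abstract}

\maketitle

\section{Introduction}

A basic question about the derived category of a variety is whether it remembers the variety. By the theorem of Bondal and Orlov \cite{BO}, it does if the variety is smooth and projective with ample canonical or anticanonical sheaf. In noncommutative projective geometry, coherent sheaves are replaced by the category $\qgr A$ of finitely presented graded modules over a graded algebra $A$ modulo finite dimensional ones (see \cite{AZ,Pol}). This category is abelian when $A$ is coherent. The {\it reconstruction problem} asks if an equivalence $\Db(\qgr A)\simeq\Db(\qgr B)$ forces $\qgr A$ and $\qgr B$ to be equivalent.

The standard source of noncommutative Fano varieties is the class of regular algebras introduced in \cite{AS}. It was shown in \cite{MM} that for a coherent regular algebra the category $\Db(\qgr A)$ is the derived category of a finite dimensional algebra. The algebras that arise in this way were studied in \cite{Min,HIO} as higher analogues of representation infinite hereditary algebras.

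Let us recall what is known about reconstruction. Regular algebras of dimension two are coherent by \cite{Pio}, and they give derived categories of Kronecker quivers, so this case belongs to the theory of hereditary algebras. Noncommutative curves of genus zero are treated in \cite{Nym}. For noetherian quadratic regular algebras of dimension three, the abelian categories $\qgr A$ are classified in \cite{SV,AOU}. The work closest to ours is \cite{Miz}, where a reconstruction theorem is stated for algebras of any dimension that are noetherian on both sides. We do not use the results of that paper.

Here we consider coherent regular algebras of dimension three generated in degree one. Such an algebra has $n$ generators and $n$ relations of the same degree $N$. Unless $(n,N)$ is $(3,2)$ or $(2,3)$, it has exponential growth, and so it is not noetherian by \cite{SZ}. Coherent examples of exponential growth include Ore extensions of regular algebras of dimension two and Yang--Mills algebras (see \cite{HVZ,Her}).

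We solve the reconstruction problem for all pairs $(n,N)$: derived equivalent algebras of this class have equivalent categories $\qgr$ (Theorem \ref{recon}). If $n\ge 3$ and $N$ is even, then the given derived equivalence itself preserves $\qgr$ up to a shift, and every tilting object whose endomorphism algebra has global dimension at most two is a shifted vector bundle (Theorem \ref{exact}). An example shows that both of these assertions can fail for $(n,N)=(2,3)$. Our proofs do not use point objects. We apply high powers of the Serre functor to a tilting object and estimate the growth of morphisms between its cohomology modules. The argument is specific to dimension three, and we claim nothing about higher dimensions.

\section{Tilting objects and ample sequences}\label{prelim}

Throughout the paper $\kk$ is an algebraically closed field, categories and functors are $\kk$-linear, modules are right modules unless stated otherwise, and $D=\Hom_\kk(-,\kk)$. We write $\chi(X,Y)=\sum_p(-1)^p\dim\Hom(X,Y[p])$. For a class $\mathcal X$ of objects of a triangulated category, $\langle\mathcal X\rangle$ is its closure under extensions and direct summands.

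Let $\Lambda$ be a finite dimensional algebra of global dimension at most two. The bounded derived category $\Db(\Lambda)$ of finite dimensional modules has a Serre functor $\mathbb S$, and we set $\nu=\mathbb S[-2]$. Thus,
$$\Hom(X,Y[p])\cong D\Hom(Y,\nu X[2-p]).$$
The functor $\nu^{-1}=\RHom_\Lambda(D\Lambda,-)[2]$ preserves the class of complexes without cohomology in positive degrees. Hence $H^0\nu^{-m}$ is a right exact functor on modules for any $m\ge0$. The algebra $\Lambda$ is called {\it $2$-representation infinite} if $\nu^{-m}\Lambda$ is a module for all $m\ge 0$ (see \cite{HIO}).

For $X,Y\in\Db(\Lambda)$ there is a spectral sequence
$$E_2^{p,q}=\bigoplus_i\Ext^p_\Lambda(H^iX,H^{i+q}Y)\Longrightarrow\Hom(X,Y[p+q]).$$
Its only possibly nonzero differentials are $E_2^{0,q+1}\rightarrow E_2^{2,q}$. This gives two implications:
\begin{equation}\label{rigid}
\Hom(X,X[1])=0\ \Longrightarrow\ \Ext^1_\Lambda(H^iX,H^iX)=0,
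\end{equation}
\begin{equation}\label{ext2}
\Hom(X,Y[j-i+2])=0\ \Longrightarrow\ \dim\Ext^2_\Lambda(H^iX,H^jY)\le\sum_{r,s}\dim\Hom_\Lambda(H^rX,H^sY).
\end{equation}
This use of the spectral sequence is familiar from the study of commutative surfaces (see, for example, \cite{IU}).

An object $T\in\Db(\Lambda)$ is {\it tilting} if $\Hom(T,T[p])=0$ for $p\not=0$ and no proper thick subcategory contains $T$. By \cite{Ric}, there is then an equivalence $\Db(\Lambda)\simeq\Db(\Gamma)$ sending $T$ to $\Gamma=\End(T)$. We call $T$ {\it $2$-tilting} if, in addition, $\Gamma$ has global dimension at most two. Taking projective resolutions of $\nu^{-m}\Gamma$ and of $\nu\Gamma=D\Gamma[-2]$, we see that a $2$-tilting object satisfies
\begin{equation}\label{aisle}
\nu^{-m}T\in\langle T[p]\mid p\ge 0\rangle\ \mbox{ for $m\ge 0$},\qquad \nu T\in\langle T[p]\mid p\le 0\rangle.
\end{equation}
In particular, $\Hom(T,\nu^{-m}T[p])=0$ for $m\ge 0$ and $p>0$.

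Finally, consider an abelian category with finite dimensional morphism spaces. A sequence $(U_m)_{m\in\mathbb Z}$ of its objects is {\it ample} if the following two conditions hold.
\begin{itemize}
\item For any epimorphism $X\rightarrow Y$, the map $\Hom(U_m,X)\rightarrow\Hom(U_m,Y)$ is surjective for $m\ll0$.
\item For any $m_0$, every object is a quotient of a finite direct sum of objects $U_m$ with $m\le m_0$.
\end{itemize}
By \cite[Theorem 2.4]{Pol}, the category is then equivalent to the category of coherent modules modulo finite dimensional ones over the connected $\mathbb Z$-algebra with components $\Hom(U_i,U_j)$, $i<j$. So it is determined by these spaces and their composition maps.

\section{Regular algebras of dimension three}

Let $A=\kk\oplus A_1\oplus A_2\oplus\cdots$ be a graded algebra generated by the finite dimensional space $A_1$. In this paper we call $A$ {\it regular} if it is graded coherent on both sides, has global dimension three and satisfies on both sides the Gorenstein condition: $\Ext^p_A(\kk,A)$ is zero for $p\not=3$ and one-dimensional for $p=3$. There is no condition on the growth of $A$. The dual of the minimal resolution of the right module $\kk$ is, up to shifts, the minimal resolution of the left module $\kk$. Therefore this resolution has the form
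\begin{equation}\label{res}
0\rightarrow A(-\ell)\rightarrow A(-N)^n\rightarrow A(-1)^n\rightarrow A\rightarrow\kk\rightarrow0,
\end{equation}
where $N\ge2$ and $\ell=N+1$. The Hilbert series of $A$ is $1/\kappa(t)$, where
$$\kappa(t)=1-nt+nt^N-t^{N+1}.$$
We set $\delta=\kappa'(1)=n(N-1)-N-1$. This number is negative only if $n=1$ or $n=N=2$, and neither case occurs. Indeed, $\kk[x]/(x^N)$ has infinite global dimension, and for $n=N=2$ the Hilbert series would give $A_4=0$ and $A_6\not=0$.

If $\delta=0$, then $\kappa$ is $(1-t)^3$ or $(1-t)^3(1+t)$, and $A$ is a noetherian domain by \cite{ATV1,ATV2}. Let $\delta>0$. Since $\kappa(0)=1$ and $\kappa(1)=0$, there is $\lambda>1$ such that $\lambda^{-1}$, and hence also $\lambda$, is a root of $\kappa$. The function $t^N(n-t)/(nt-1)$ maps the unit circle to itself with winding number $N-1$, so it takes the value $1$ at no fewer than $N-1$ points. These points are roots of $\kappa$. Thus, for $\delta>0$ all roots of $\kappa$ are simple, and those different from $\lambda^{\pm1}$ have modulus one.

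Let $\gr A$ be the category of finitely presented graded $A$-modules. We put $\cC=\qgr A$ and $\cD=\Db(\cC)$, and denote by $\cO(i)$ the image of $A(i)$ in $\cC$. The following facts are proved in \cite[Section 4]{MM}. The object $E=\bigoplus_{i=0}^{\ell-1}\cO(i)$ has an endomorphism algebra $\Lambda$ of global dimension two, and $\RHom(E,-)$ is an equivalence $\cD\simeq\Db(\Lambda)$. One has $\nu\cO(i)\cong\cO(i-\ell)$. For $j\ge i$, the space $\Hom(\cO(i),\cO(j)[p])$ is $A_{j-i}$ if $p=0$ and is zero otherwise. We identify $\cD$ with $\Db(\Lambda)$. The word {\it module}, applied to an object of $\cD$, and the notation $H^j$ refer to the algebra $\Lambda$. Cohomology with respect to the heart $\cC$ is denoted by $\cH^j$.

The functor $\RHom_A(-,A)$ is a duality between $\Db(\gr A)$ and $\Db(\gr A^{\rm op})$. By the Gorenstein condition, it preserves complexes with finite dimensional cohomology. So it induces a duality between $\cD$ and $\Db(\qgr A^{\rm op})$ that sends $\cO(i)$ to $\cO(-i)$. Transporting the standard $t$-structure along this duality, we get another bounded $t$-structure on $\cD$. We denote its heart by $\cC^\vee$ and its cohomology functors by $\cH^i_\vee$. Truncations for $\cC$ and $\cC^\vee$ are denoted by $\tau$ and $\tau^\vee$ respectively. Objects of $\cC\cap\cC^\vee$ are called {\it vector bundles}. For example, $E$ is a vector bundle.

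Suppose that $F\in\cC$ is the image of $M\in\gr A$. A finite free resolution of $M$ shows that, for $i\gg0$, the space $\Hom(\cO(-i),F[p])$ is $M_i$ if $p=0$ and is zero otherwise. Hence $\nu^{-m}F$ is a module for $m\gg0$. By the same argument for $A^{\rm op}$, any $G\in\cC^\vee$ satisfies $\Hom(G,\cO(i)[p])=0$ for $p\not=0$ and $i\gg0$. By Serre duality, $\nu^mG[2]$ is then a module for $m\gg0$. Applying this to the cohomology objects of an arbitrary $X\in\cD$, we obtain
\begin{equation}\label{coh}
H^j(\nu^{-m}X)\cong\nu^{-m}\cH^j(X),\qquad H^{i+2}(\nu^mX)\cong\nu^m\cH^i_\vee(X)[2]\qquad(m\gg0).
\end{equation}
It follows that $X\in\cC$ if and only if $\nu^{-m}X$ is a module for $m\gg0$, and that $X\in\cC^\vee$ if and only if $\nu^mX[2]$ is a module for $m\gg0$ (compare \cite{Min}). In particular, $\nu\cC=\cC$ and $\nu\cC^\vee=\cC^\vee$. Every module belongs to $\langle E,E[1],E[2]\rangle$, and therefore
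\begin{equation}\label{ampl}
\cC\subset\langle\cC^\vee,\cC^\vee[1],\cC^\vee[2]\rangle,\qquad\cC^\vee\subset\langle\cC,\cC[-1],\cC[-2]\rangle.
\end{equation}

For $F\in\cC$ and $G\in\cC^\vee$ we define the Hilbert functions
$$h_F(i)=\chi(\cO(-i),F),\qquad h^G(i)=\chi(G,\cO(i)).$$
By \eqref{res}, they satisfy the linear recurrence with characteristic polynomial $\kappa$. For $i\gg0$ they are dimensions of components of finitely presented graded modules. We call $F$ (respectively $G$) {\it bounded} if $h_F(i)$ (respectively $h^G(i)$) is bounded for $i\ge0$. Bounded objects form Serre subcategories of $\cC$ and $\cC^\vee$ that do not contain $\cO$. Since $A$ is generated in degree one, the Hilbert function of a nonzero object is positive for $i\gg0$. Consequently, bounded objects have finite length.

If $\delta=0$, then $A$ has a division ring of fractions, and so objects of $\cC$ and $\cC^\vee$ have a {\it rank}. Objects of positive rank are unbounded. Dualization of perfect complexes commutes with localization, and hence $\cH^j(X)$ and $\cH^j_\vee(X)$ have the same rank for all $X\in\cD$ and $j\in\mathbb Z$.

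\section{Cohomology of tilting objects}

In this section we show that a $2$-tilting object of $\cD$ lives in one degree up to objects of finite length. We start with a bound for morphisms. For wild hereditary algebras, Kerner's lemma \cite{Ker1} says that there are no nonzero morphisms from a high Auslander--Reiten translate of a regular module to a fixed regular module. The next lemma is a substitute for it. The idea of applying the inverse translation to an image comes from the hereditary case (see \cite{Ker2}).

\begin{lemma}\label{kerner}
Let $L$ and $M$ be $\Lambda$-modules such that $\nu^{-m}L$ and $\nu^mM$ are modules for all $m\ge0$. Then $\dim\Hom_\Lambda(\nu^mM,L)\le(\dim M)^2\dim L$ for all $m\ge0$.
\end{lemma}
\begin{proof}
Let $I\subset L$ be the sum of the images of all morphisms $\nu^mM\rightarrow L$. There is an epimorphism $(\nu^mM)^r\rightarrow I$ with $r\le\dim L$. The right exact functor $R=H^0\nu^{-m}$ turns it into an epimorphism $M^r\rightarrow RI$. So the image $I'$ of $RI$ in $RL=\nu^{-m}L$ has dimension at most $\dim M\dim L$.

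Any $f:\nu^mM\rightarrow L$ factors through $I$, and hence the morphism $\nu^{-m}f=Rf:M\rightarrow\nu^{-m}L$ takes values in $I'$. Thus, $f\mapsto\nu^{-m}f$ embeds $\Hom_\Lambda(\nu^mM,L)$ into $\Hom_\kk(M,I')$.
\end{proof}

\begin{lemma}\label{range}
Let $F\in\cC$ and $G\in\cC^\vee$. If $m\gg0$, then $\Hom(G,\nu^{-m}F[p])=0$ for $p\not\in\{-2,-1,0\}$. The dimension of $\Hom(G,\nu^{-m}F[-2])$ is bounded for $m\ge0$.
\end{lemma}
\begin{proof}
Choose $m_0$ such that $L=\nu^{-m_0}F$ and $M=\nu^{m_0}G[2]$ satisfy the hypothesis of Lemma \ref{kerner}. For $m\ge2m_0$ we have
$$\Hom(G,\nu^{-m}F[p])\cong\Ext^{p+2}_\Lambda(\nu^{m-2m_0}M,L).$$
The first assertion holds because $\Lambda$ has global dimension two, and the second follows from Lemma \ref{kerner}.
\end{proof}

The following lemma plays the role that Baer's nonvanishing lemma \cite{Bae} has for wild hereditary algebras.

\begin{lemma}\label{growth}
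Let $F\in\cC$ and $G\in\cC^\vee$ be unbounded. If $\delta=0$, assume also that at least one of them has positive rank. Then $\dim\Hom(G,\nu^{-m}F)$ tends to infinity as $m\rightarrow\infty$.
\end{lemma}
\begin{proof}
By Lemma \ref{range}, there is a constant $C$ such that $\dim\Hom(G,\nu^{-m}F)\ge\chi(G,\nu^{-m}F)-C$ for $m\gg0$. So it suffices to prove that $\chi(G,\nu^{-m}F)\rightarrow+\infty$. Write $[F]=\sum_jp_j[\cO(-j)]$ in the Grothendieck group and put $p(t)=\sum_jp_jt^j$. Then
$$h_F(i)=\sum_jp_jh_{\cO}(i-j),\qquad\chi(G,\nu^{-m}F)=\sum_jp_jh^G(m\ell-j).$$

Let $\delta>0$. By our description of the roots of $\kappa$, any Hilbert function has the form $c\lambda^i+O(1)$ for $i\rightarrow\infty$, and $c>0$ if the object is unbounded. Applying this to $\cO$ and $F$, we get $p(\lambda^{-1})>0$ from the first equality. If $h^G(i)=c\lambda^i+O(1)$, then the second equality gives $\chi(G,\nu^{-m}F)=c\,p(\lambda^{-1})\lambda^{m\ell}+O(1)$ with $c>0$, as required.

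Let $\delta=0$ and suppose that $F$ has positive rank. This rank equals $p(1)$. The function $h^G(i)$ is the sum of a multiple of $(-1)^i$ and a nonconstant polynomial with positive leading coefficient. Therefore $\chi(G,\nu^{-m}F)$ is asymptotic to $p(1)h^G(m\ell)$ and tends to $+\infty$. If $G$ has positive rank, we write $[G]=\sum_jq_j[\cO(j)]$ with $\sum_jq_j>0$ and apply the same argument to the equality $\chi(G,\nu^{-m}F)=\sum_jq_jh_F(m\ell-j)$.
\end{proof}

Let us call $X\in\cD$ {\it periodic} if $\nu^rX\cong X$ for some $r>0$. We denote by $\cD_0$ the thick subcategory generated by periodic objects. It depends only on the triangulated category $\cD$. We denote by $\cB\subset\cC$ and $\cB^\vee\subset\cC^\vee$ the Serre subcategories formed by objects of finite length with periodic composition factors.

\begin{lemma}\label{periodic}
Objects of $\cB$ and $\cB^\vee$ are bounded, and $\cB^\vee[2]\subset\cB$. For $X\in\cD$, the following conditions are equivalent: $X\in\cD_0$; all $\cH^j(X)$ belong to $\cB$; all $\cH^i_\vee(X)$ belong to $\cB^\vee$.
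\end{lemma}
\begin{proof}
A periodic object of $\cC$ or $\cC^\vee$ has a periodic Hilbert function. So it is bounded and has finite length. This proves the first assertion.

The objects all of whose $\cH^j$ lie in $\cB$ form a thick subcategory of $\cD$ contained in $\cD_0$. If $\nu^rX\cong X$, then each $\cH^j(X)$ is periodic. It has finite length and $\nu^r$ permutes its composition factors, so it belongs to $\cB$. Hence this thick subcategory is $\cD_0$. The argument for $\cB^\vee$ is the same.

Let $S\in\cC^\vee$ be periodic. Then $\nu^mS[2]$ is a module for $m\gg0$, and hence for all $m\in\mathbb Z$. Thus, $S[2]\in\cC\cap\cD_0=\cB$. It follows that $\cB^\vee[2]\subset\cB$.
\end{proof}

\begin{lemma}\label{onedeg}
Let $T\in\cD$ be a $2$-tilting object. Then there is $a\in\mathbb Z$ such that $\cH^a(T)$ and $\cH^a_\vee(T)$ are unbounded, while $\cH^j(T)\in\cB$ and $\cH^j_\vee(T)\in\cB^\vee$ for all $j\not=a$.
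\end{lemma}
\begin{proof}
We set $F_j=\cH^j(T)$ and $G_i=\cH^i_\vee(T)$. The thick subcategory generated by $T$ contains $\cO$, so some $F_j$ and some $G_i$ are unbounded. Let $a$ be the largest $j$ such that $F_j$ is unbounded and $b$ be the smallest $i$ such that $G_i$ is unbounded.

Let us first prove that $a\le b$. Take $j>i$ and put $X=\nu^mT$ and $Y=\nu^{-m}T$ with $m\gg0$. We have $\Hom(X,Y[j-i])=0$ by \eqref{aisle}. Applying \eqref{ext2} to $H^{i+2}X$ and $H^jY$ and using \eqref{coh}, we get
$$\dim\Hom(G_i,\nu^{-2m}F_j)\le\sum_{r,s}\dim\Hom(G_r,\nu^{-2m}F_s[-2]).$$
The right hand side is bounded by Lemma \ref{range}. So for $j>i$ the objects $F_j$ and $G_i$ cannot satisfy the hypothesis of Lemma \ref{growth}. If $\delta>0$, this gives $a\le b$ at once. If $\delta=0$, then some $F_c$ has positive rank, again because $T$ generates $\cD$. The object $G_c$ has the same rank. The pairs $(F_a,G_c)$ and $(F_c,G_b)$ then give $a\le c\le b$.

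The objects $F_j$ with $j>a$ have finite length. Let $\Sigma$ be the finite set of isomorphism classes of their composition factors. By \eqref{aisle}, the object $\nu^{-1}F_j=\cH^j(\nu^{-1}T)$ has a finite filtration whose factors are subquotients of objects $F_{j+p}$ with $p\ge0$. Hence $\nu^{-1}$ maps $\Sigma$ to itself, and so it permutes $\Sigma$. This shows that $F_j\in\cB$ for $j>a$. In the same way, $\nu G_i$ is filtered by subquotients of objects $G_{i+p}$ with $p\le0$, and therefore $G_i\in\cB^\vee$ for $i<b$. Thus, $\tau_{>a}T$ and $\tau^\vee_{<b}T$ belong to $\cD_0$.

By \eqref{ampl}, we have $\cH^i_\vee(\tau_{\le a}T)=0$ for $i>a$. For these $i$ the object $G_i$ embeds into $\cH^i_\vee(\tau_{>a}T)$, and so $G_i\in\cB^\vee$ by Lemma \ref{periodic}. Since $G_b$ is unbounded, we obtain $b=a$. Finally, \eqref{ampl} gives $\cH^j(\tau^\vee_{\ge a}T)=0$ for $j<a$. For these $j$ the object $F_j$ is a quotient of $\cH^j(\tau^\vee_{<a}T)\in\cB$.
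\end{proof}

We will call the number $a$ from Lemma \ref{onedeg} the {\it main degree} of $T$. For even $N$ and $n\ge3$, the Euler form rules out cohomology in all other degrees. This is our first main result.

\begin{theorem}\label{exact}
Let $A$ be a regular algebra such that $n\ge3$ and $N$ is even. Then every $2$-tilting object of $\Db(\qgr A)$ is a shift of a vector bundle, and its endomorphism algebra is $2$-representation infinite. If $B$ is any regular algebra, then every triangle equivalence $\Db(\qgr B)\rightarrow\Db(\qgr A)$ takes $\qgr B$ onto a shift of $\qgr A$.
\end{theorem}
\begin{proof}
Let $\zeta$ be a root of unity with $\kappa(\zeta)=0$. Then $n(\zeta-\zeta^N)=1-\zeta^{N+1}$, so all conjugates of the algebraic integer $\zeta-\zeta^N$ have modulus at most $2/n<1$. Hence $\zeta^N=\zeta$ and $\zeta^2=1$. Since $N$ is even, $\zeta=1$.

Let $F\in\cB$ be the image of $M\in\gr A$. The function $h_F$ is a periodic solution of the recurrence defined by $\kappa$, and so it is a constant $c$. A free resolution of $M$ gives a Laurent polynomial $p(t)=\sum_jp_jt^j$ such that $[F]=\sum_jp_j[\cO(-j)]$ and the Hilbert series of $M$ is $p/\kappa$. Since $\dim M_i=c$ for $i\gg0$, we have $\lim_{t\rightarrow1}(1-t)p(t)/\kappa(t)=c$, whence $p(1)=-c\delta$. Therefore
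$$\chi(F,F)=\sum_jp_jh_F(j)=-c^2\delta\le0.$$
By Lemma \ref{periodic}, the same inequality holds for objects of $\cB^\vee$.

Now let $T$ be $2$-tilting. We may assume that its main degree is zero. By \eqref{coh}, each of the objects $\cH^j(T)$ and $\cH^j_\vee(T)$ is, up to a shift and a power of $\nu$, a cohomology module of a tilting object. By \eqref{rigid}, such a module $H$ has no first self-extensions, so $\chi(H,H)>0$ if $H\not=0$. Together with Lemma \ref{onedeg} and the previous paragraph, this gives $\cH^j(T)=\cH^j_\vee(T)=0$ for $j\not=0$. Thus, $T$ is a vector bundle. For $m\ge0$, the space $\Hom(T,\nu^{-m}T[p])$ vanishes for $p>0$ by \eqref{aisle}, and it vanishes for $p<0$ because both $T$ and $\nu^{-m}T$ lie in $\cC$. So $\End(T)$ is $2$-representation infinite.

For the last assertion, identify $\Db(\qgr B)$ with $\cD$ by means of the given equivalence, and let $T$ be the analogue of $E$ for the algebra $B$. It is $2$-tilting, so after composing the equivalence with a shift we may assume that $T$ is a vector bundle. Let $F\in\cC$ and $m\gg0$. Then $\Hom(T,\nu^{-m}F[p])=0$ for $p>0$ by Lemma \ref{range}, and also for $p<0$ since $T\in\cC$. Hence $\nu^{-m}F$ is an $\End(T)$-module for $m\gg0$, which means that $F\in\qgr B$. Two hearts of bounded $t$-structures one of which contains the other are equal.
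\end{proof}

Some restriction on $(n,N)$ is necessary in Theorem \ref{exact}. Consider the down-up algebra
$$A=\kk\langle u,d\rangle/(d^2u-dud+ud^2,\ du^2-udu+u^2d).$$
It is noetherian and regular by \cite{KMP}, and it has $(n,N)=(2,3)$. Its relations hold on the space with basis $v_0,v_1,v_2$ and action $v_iu=v_{i+1}$, $v_id=v_{i-1}$, where $v_{-1}=v_3=0$. So we get a graded module $M=\bigoplus_{i\ge0}M_i$ with $M_i=\kk v_0\oplus\kk v_2$ for even $i$ and $M_i=\kk v_1$ for odd $i$. Every nonzero homogeneous element generates all higher components of $M$, and hence the image $S$ of $M$ in $\cC$ is simple.

The Hilbert series of $M$ is $(2-3t+t^3)/\kappa(t)$, so $\chi(S,S)=2h_S(0)-3h_S(1)+h_S(3)=2$. Since $S$ and $\nu S$ are simple, Serre duality forces $\nu S\cong S$ and $\Hom(S,S[1])=0$. Thus, $S$ is a $2$-spherical object. The twist along $S$ is an autoequivalence by \cite{ST}. It sends $S$ to $S[-1]$, and it sends $E$ to a $2$-tilting object $T$ with $\cH^0(T)\not=0$. Therefore no shift of the twist preserves $\cC$. Moreover, $\Hom(T,S[-1])\cong\Hom(E,S)\not=0$, so $T$ is not a shift of a vector bundle.

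\section{Reflexive hulls and reconstruction}

In this section $(n,N)$ is arbitrary. In view of the last example, we cannot expect the given derived equivalence to identify the two hearts. Instead, we replace a tilting object by a vector bundle isomorphic to it in the Verdier quotient $\cD/\cD_0$. The model for this step is the classical fact that reflexive modules over a noetherian ring of global dimension two are projective (see \cite{AG}).

\begin{lemma}\label{faithful}
The functor $\cD\rightarrow\cD/\cD_0$ is fully faithful on vector bundles.
\end{lemma}
\begin{proof}
Let $V$ and $W$ be vector bundles. If $S\in\cC$ is periodic, then $\Hom(W,\nu S[p])=0$ for $p>0$ by Lemma \ref{range}. Serre duality gives $\Hom(S,W[p])=0$ for $p\le1$. By Lemma \ref{periodic}, it follows that for any $Z\in\cD_0$ we have $\tau_{\le0}Z\in\cD_0$ and
\begin{equation}\label{depth}
\Hom(\tau_{\le0}Z,W)=\Hom(\tau_{\le0}Z,W[1])=0.
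\end{equation}
Note also that any morphism $V\rightarrow Z$ factors through $\tau_{\le0}Z$, because $V\in\cC$.

A morphism $V\rightarrow W$ that vanishes in $\cD/\cD_0$ factors through some $Z\in\cD_0$. Then it factors through $\tau_{\le0}Z$ and is zero by \eqref{depth}.

An arbitrary morphism from $V$ to $W$ in $\cD/\cD_0$ has the form $s^{-1}f$, where $f:V\rightarrow U$ and there is a triangle $W\xrightarrow{s}U\rightarrow Z\rightarrow W[1]$ with $Z\in\cD_0$. The composition $V\rightarrow U\rightarrow Z$ comes from some $g:V\rightarrow\tau_{\le0}Z$. By \eqref{depth}, the canonical morphism $\tau_{\le0}Z\rightarrow Z$ lifts to $u:\tau_{\le0}Z\rightarrow U$. Then $f-ug$ becomes zero after composition with $U\rightarrow Z$, so $f-ug=sf'$ for some $f':V\rightarrow W$. Since $ug$ vanishes in $\cD/\cD_0$, we get $s^{-1}f=f'$.
\end{proof}

\begin{lemma}\label{hull}
A $2$-tilting object $T$ of main degree zero is isomorphic in $\cD/\cD_0$ to a vector bundle.
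\end{lemma}
\begin{proof}
Put $F=\cH^0(T)$. By Lemmas \ref{periodic} and \ref{onedeg}, the morphisms $T\leftarrow\tau_{\le0}T\rightarrow F$ have cones in $\cD_0$, and hence $\cH^i_\vee(F)\in\cB^\vee$ for $i\not=0$. By \eqref{ampl}, the object $\cH^i_\vee(F)$ can be nonzero only for $i=-2,-1,0$. So there is a triangle
$$Z\rightarrow F\rightarrow V\rightarrow Z[1]$$
with $V=\cH^0_\vee(F)$ and $Z\in\langle\cB^\vee[2],\cB^\vee[1]\rangle\subset\langle\cB,\cB[-1]\rangle$. In particular, $V\cong T$ in $\cD/\cD_0$. The triangle shows that $\cH^j(V)=0$ for $j>0$. Since $V\in\cC^\vee$, we also have $\cH^j(V)=0$ for $j<0$ by \eqref{ampl}. Thus, $V\in\cC\cap\cC^\vee$.
\end{proof}

These two lemmas lead to our second main result.

\begin{theorem}\label{recon}
Let $A$ and $B$ be Artin--Schelter regular algebras of dimension three that are generated in degree one and graded coherent on both sides. If $\Db(\qgr A)$ and $\Db(\qgr B)$ are equivalent as triangulated categories, then the categories $\qgr A$ and $\qgr B$ are equivalent.
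\end{theorem}
\begin{proof}
We identify the two derived categories with one category $\cD$ containing the hearts $\cC_A=\qgr A$ and $\cC_B=\qgr B$. The functor $\nu$ and the subcategory $\cD_0$ are common to both algebras. All previous results apply to each of $A$ and $B$, and we will speak of $A$-bundles and $B$-bundles. Let $E$ be the $2$-tilting $A$-bundle considered above and $T$ be the analogous $2$-tilting $B$-bundle.

Composing the equivalence with a shift, we may assume that $T$ has main degree zero with respect to $A$. Then the main degree of $E$ with respect to $B$ is zero too. Indeed, by \eqref{coh} for $A$, the dimension of $\Hom(E,\nu^{-m}T[j])$ is unbounded for $m\rightarrow\infty$ only if $j=0$. On the other hand, let $G_i$ be the cohomology objects of $E$ with respect to $\cC_B^\vee$. For $m\gg0$ the same space is $\Hom(G_{-j},\nu^{-m}T)$, and its dimension is unbounded if $G_{-j}$ is unbounded.

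By Lemma \ref{hull}, there are an $A$-bundle $\widetilde T$ and a $B$-bundle $\widetilde E$ such that $\widetilde T\cong T$ and $\widetilde E\cong E$ in $\cD/\cD_0$. The functor $\nu$ descends to $\cD/\cD_0$ and preserves bundles of both kinds. Let $\mathcal U_B\subset\cC_B$ be the full subcategory of finite direct sums of the objects $\nu^mT$ and $\nu^m\widetilde E$ ($m\in\mathbb Z$). Let $\mathcal U_A\subset\cC_A$ be defined in the same way by the objects $\nu^m\widetilde T$ and $\nu^mE$. By Lemma \ref{faithful}, both subcategories embed fully into $\cD/\cD_0$. Hence there is an equivalence
$$\Psi:\mathcal U_B\rightarrow\mathcal U_A,\qquad\Psi(\nu^mT)=\nu^m\widetilde T,\quad\Psi(\nu^m\widetilde E)=\nu^mE.$$
In particular, the sequences $(\nu^{-m}T)_{m\in\mathbb Z}$ and $(\nu^{-m}\widetilde T)_{m\in\mathbb Z}$ have isomorphic $\mathbb Z$-algebras. The first sequence is ample in $\cC_B$, since it consists of the sums of consecutive twists of the structure sheaf. By the theorem of Polishchuk recalled in Section \ref{prelim}, it remains to show that the second sequence is ample in $\cC_A$.

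If $K$ is the kernel of an epimorphism in $\cC_A$, then $\Hom(\nu^m\widetilde T,K[1])=0$ for $m\gg0$ by Lemma \ref{range}. This gives the first condition of ampleness.

To check the second one, choose an epimorphism $\pi:(\nu^mT)^r\rightarrow\widetilde E$ in $\cC_B$ and denote its kernel by $K$. Lemma \ref{range} for the algebra $B$ gives $\Hom(\nu^k\widetilde E,K[1])=0$ for $k\gg0$. For such $k$, every morphism $\nu^k\widetilde E\rightarrow\widetilde E$ factors through $\pi$. Applying $\Psi$, we see that every morphism $\nu^kE\rightarrow E$ factors through $\Psi(\pi):(\nu^m\widetilde T)^r\rightarrow E$. For $k\gg0$ the images of the morphisms $\nu^kE\rightarrow E$ generate $E$, and hence $\Psi(\pi)$ is an epimorphism in $\cC_A$. Any object of $\cC_A$ is a quotient of a finite direct sum of copies of $\nu^kE$ for all $k\gg0$. Using $\nu^k\Psi(\pi)$, we conclude that it is also a quotient of a finite direct sum of copies of $\nu^{k+m}\widetilde T$. So the sequence is ample, and $\cC_A\simeq\cC_B$.
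\end{proof}

\begin{thebibliography}{99}

\bibitem{AOU} T. Abdelgadir, S. Okawa, K. Ueda, {\it Compact moduli of noncommutative projective planes}, arXiv:1411.7770.

\bibitem{AS} M. Artin, W. Schelter, {\it Graded algebras of global dimension 3}, Adv. Math. 66 (1987).

\bibitem{ATV1} M. Artin, J. Tate, M. Van den Bergh, {\it Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift, Vol. I, Birkh\"auser, 1990.

\bibitem{ATV2} M. Artin, J. Tate, M. Van den Bergh, {\it Modules over regular algebras of dimension 3}, Invent. Math. 106 (1991).

\bibitem{AZ} M. Artin, J. J. Zhang, {\it Noncommutative projective schemes}, Adv. Math. 109 (1994).

\bibitem{AG} M. Auslander, O. Goldman, {\it Maximal orders}, Trans. Amer. Math. Soc. 97 (1960).

\bibitem{Bae} D. Baer, {\it Wild hereditary Artin algebras and linear methods}, Manuscripta Math. 55 (1986).

\bibitem{BO} A. Bondal, D. Orlov, {\it Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. 125 (2001).

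\bibitem{HVZ} J.-W. He, F. Van Oystaeyen, Y. Zhang, {\it Graded 3-Calabi--Yau algebras as Ore extensions of 2-Calabi--Yau algebras}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem{HIO} M. Herschend, O. Iyama, S. Oppermann, {\it $n$-representation infinite algebras}, Adv. Math. 252 (2014).

\bibitem{Her} E. Herscovich, {\it Representations of super Yang--Mills algebras}, Comm. Math. Phys. 320 (2013).

\bibitem{IU} A. Ishii, H. Uehara, {\it Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, J. Differential Geom. 71 (2005).

\bibitem{Ker1} O. Kerner, {\it Tilting wild algebras}, J. London Math. Soc. (2) 39 (1989).

\bibitem{Ker2} O. Kerner, {\it Representations of wild quivers}, CMS Conf. Proc. 19, Amer. Math. Soc., 1996.

\bibitem{KMP} E. Kirkman, I. Musson, D. Passman, {\it Noetherian down-up algebras}, Proc. Amer. Math. Soc. 127 (1999).

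\bibitem{Min} H. Minamoto, {\it Ampleness of two-sided tilting complexes}, Int. Math. Res. Not. (2012).

\bibitem{MM} H. Minamoto, I. Mori, {\it The structure of AS-Gorenstein algebras}, Adv. Math. 226 (2011).

\bibitem{Miz} Y. Mizuno, {\it Bondal--Orlov's reconstruction theorem in noncommutative projective geometry}, arXiv:2411.07813.

\bibitem{Nym} A. Nyman, {\it Noncommutative Tsen's theorem in dimension one}, arXiv:1408.3748.

\bibitem{Pio} D. Piontkovski, {\it Coherent algebras and noncommutative projective lines}, J. Algebra 319 (2008).

\bibitem{Pol} A. Polishchuk, {\it Noncommutative proj and coherent algebras}, Math. Res. Lett. 12 (2005).

\bibitem{Ric} J. Rickard, {\it Morita theory for derived categories}, J. London Math. Soc. (2) 39 (1989).

\bibitem{ST} P. Seidel, R. Thomas, {\it Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001).

\bibitem{SV} J. T. Stafford, M. Van den Bergh, {\it Noncommutative curves and noncommutative surfaces}, Bull. Amer. Math. Soc. 38 (2001).

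\bibitem{SZ} D. R. Stephenson, J. J. Zhang, {\it Growth of graded noetherian rings}, Proc. Amer. Math. Soc. 125 (1997).

\end{thebibliography}

\end{document}
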